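\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\Bl}{\mathbb B}
\newcommand{\Pt}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\NA}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Ug}{\mathfrak U}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GK}{\operatorname{GKdim}}
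\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ydg}{{}^{\ku G}_{\ku G}\mathcal{YD}}
\newcommand{\ydG}{{}^{\ku\Gamma}_{\ku\Gamma}\mathcal{YD}}

\begin{document}

\title{Liftings of blocks and generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pointed Hopf algebras of finite Gelfand-Kirillov dimension whose infinitesimal braiding has no point labelled by a root of unity. Nothing is assumed about the group of group-likes, the dimension of the braiding, or zero divisors. All these Hopf algebras are cocycle deformations of bosonizations of braided tensor products of Jordan planes, super Jordan planes and positive parts of quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\ku$ of characteristic zero. For a pointed Hopf algebra $H$ with group of group-likes $G$, the coradical filtration gives $\gr H\simeq R\#\ku G$, where $R=\oplus_{n\ge0}R^n$ is a graded Hopf algebra in $\ydg$. The infinitesimal braiding of $H$ is $V=R^1=\oplus_{g\in G}V_g$.

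Two classification theorems for such $H$ of finite Gelfand-Kirillov dimension ($\GK$) are our starting point. The first, due to Andruskiewitsch and Schneider \cite{AS2} and extended in \cite{AA}, assumes that $H$ is a domain, $G$ is finitely generated abelian, and $V$ is of generic diagonal type. The second, due to Andruskiewitsch, Angiono and Heckenberger \cite{AAH1} and corrected in \cite{AAH3}, assumes that $V$ is a single block. Arce and Vay \cite{AV} showed that the Jordanian algebra of \cite{AAH3} is a cocycle deformation of its associated graded Hopf algebra. Nichols algebras of sums of blocks and points are treated in \cite{AAH2}, but we know of no classification of liftings involving a block and any further summand. Here we prove a theorem that contains both classifications.

\medbreak
Consider $V_g$ as a module over $\langle g\rangle$. A \emph{block} is an indecomposable submodule of some $V_g$ of finite dimension at least $2$. A \emph{point} is a one-dimensional direct summand of some $V_g$. In both cases the \emph{label} is the eigenvalue of $g$.

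\begin{theorem}\label{th:block}\cite[Theorem 1.2]{AAH2}
A block has a Nichols algebra of finite $\GK$ exactly when it has dimension $2$ and label $\pm1$. \qed
\end{theorem}

We call $V$ \emph{aperiodic} if no point of $V$ is labelled by a root of unity. Direct sums of blocks and generic diagonal braidings are aperiodic. Our main theorem is the following.

\begin{theorem}\label{th:main}
For a pointed Hopf algebra $H$ with group $G$ and infinitesimal braiding $V$, the following conditions are equivalent:
\begin{enumerate}
\item $\GK H<\infty$ and $V$ is aperiodic.
\item $\GK\ku G<\infty$ and $H\simeq\Ug(\D,p,\rho)$ for a datum $\D$, an admissible family of parameters $p$ and an extension $\rho$ to $G$; see Definitions \ref{def:datum}, \ref{def:param} and \ref{def:ext}.
\end{enumerate}
When they hold, $\gr H\simeq\NA(V)\#\ku G$, $H$ is a cocycle deformation of $\gr H$, and
\[
\GK H=\GK\ku G+2|\Bl|+|\Delta_+|,
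\]
where $\Bl$ is the set of blocks and $\Delta_+$ the set of positive roots of $\D$.
\end{theorem}

\begin{proof}
Assume (1). Then $\ku G$ and $\gr H$ have finite $\GK$. Proposition \ref{prop:shape} provides $\D$, Proposition \ref{prop:generation} gives $R=\NA(V)$, and Proposition \ref{prop:general} gives (2). The converse and the last assertions follow from Propositions \ref{prop:general} and \ref{prop:cocycle}.
\end{proof}

For finitely generated $G$, the condition $\GK\ku G<\infty$ means that $G$ is nilpotent-by-finite, by Gromov's theorem. The isomorphisms between the Hopf algebras in the list are determined in Propositions \ref{prop:iso} and \ref{prop:general}. Already for one block the list contains Hopf algebras that are absent from \cite{AAH1,AAH3}, see Example \ref{ex:one}. With several blocks the parameters are subject to nonlinear equations, and simple Lie algebras can appear, see Example \ref{ex:three}.

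We do not classify the Hopf algebras having a point labelled by a root of unity. That problem includes all finite-dimensional pointed Hopf algebras and all finite-dimensional Lie algebras, and the conclusions above fail there. For instance, the algebra of functions on the Heisenberg group is not generated in degree one, and $U(\mathfrak g)$ is not a cocycle deformation of $S(\mathfrak g)$ when $\mathfrak g$ is not abelian. What remains true in general is the next statement.

\begin{theorem}\label{th:sub}
Let $H$ be any pointed Hopf algebra with $\GK H<\infty$. The blocks of $V$ and the points whose label is not a root of unity span a Yetter-Drinfeld submodule $V^\natural$. The group $G$ and the skew-primitive elements lying over $V^\natural$ generate a Hopf subalgebra $H^\natural\simeq\Ug(\D,p,\rho)$, with infinitesimal braiding $V^\natural$.
\end{theorem}

In Section \ref{sec:yd} we determine $V^\natural$. The main point is that a non-nilpotent homogeneous element forces its degree to commute with the whole support of $V$. Section \ref{sec:generation} deals with generation in degree one. In Section \ref{sec:liftings} we compute the liftings, by reducing to an algebra in which the group-likes have been set equal to zero.

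\subsection{Notation}
Our terminology follows \cite{AS1}. We write $\supp V=\{g:V_g\ne0\}$ and $\cP_{g,1}(H)=\{a:\Delta(a)=a\ot1+g\ot a\}$. Thus $\cP_{g,1}(H)/\ku(1-g)\simeq V_g$. The action of $G$ on $H$ by conjugation is denoted by a dot, and $\varepsilon$ is the trivial character. We use without comment that $\GK\gr A\le\GK A$ for a filtered algebra $A$ \cite[Lemma 6.5]{KL}.

\section{Aperiodic Yetter-Drinfeld modules}\label{sec:yd}

\subsection{Blocks and points over abelian groups}
Let $\Gamma$ be an abelian group. Let $W\in\ydG$ be a block of dimension $2$, degree $g$ and label $q=\pm1$. Since $\Gamma$ centralizes $g$, there is a basis $x,y$ of $W$ such that
\begin{align}\label{eq:block}
h\cdot x&=\chi(h)x,& h\cdot y&=\chi(h)\big(y+q\,\nu(h)x\big),& h&\in\Gamma,
\end{align}
where $\chi$ is a character with $\chi(g)=q$ and $\nu:\Gamma\to(\ku,+)$ is a homomorphism with $\nu(g)=1$.

\begin{theorem}\label{th:known-blocks}
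\cite[Sections 3, 4, 6]{AAH2}; see also \cite[2.1, 3.1]{AAH1}.
\begin{enumerate}
\item[(a)] $\NA(W)$ is defined by the relation $yx-xy+\frac12x^2$ if $q=1$, and by the relations $x^2$ and $yw-wy-xw$, where $w=yx+xy$, if $q=-1$. Its Hilbert series is $(1-t)^{-2}$, and $y$ is not nilpotent.
\item[(b)] Let $\ku z\in\ydG$ have degree $h$ and character $\psi$, and assume that $\GK\NA(W\oplus\ku z)<\infty$. Then $-2\nu(h)\in\N_0$. If moreover $\psi(h)$ is not a root of unity, then $\nu(h)=0$ and $\chi(h)\psi(g)=1$.
\item[(c)] If $W'\in\ydG$ is another such block and $\GK\NA(W\oplus W')<\infty$, then $c^2=\id$ on $W\ot W'$. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:known-points}
\cite{R}, \cite[Section 2]{AS2}, \cite[Lemma 1.2]{AA}. Let $W$ be of diagonal type, with finite basis $(y_k)$ and matrix $(q_{kl})$.
\begin{enumerate}
\item[(a)] If $\GK\NA(W)<\infty$, $q_{kk}$ is not a root of unity and $l\neq k$, then $q_{kl}q_{lk}=q_{kk}^{a_{kl}}$ for an integer $a_{kl}\le0$.
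\item[(b)] If no $q_{kk}$ is a root of unity, then $\GK\NA(W)<\infty$ if and only if $q_{kl}q_{lk}=q_{kk}^{a_{kl}}$ for a Cartan matrix $(a_{kl})$ of finite type. In this case $\NA(W)$ is defined by the Serre relations $(\ad_cy_k)^{1-a_{kl}}(y_l)$, $k\neq l$, which are primitive in $T(W)$. It has a PBW basis with one generator of infinite height for each positive root. \qed
\end{enumerate}
\end{theorem}

\subsection{Two growth estimates}
Now let $G$ be any group and $V\in\ydg$, of any dimension. A functional $f\in(V_g)^*$, extended by zero, defines an operator $\partial_f$ on $\NA(V)$ with $\partial_f|_V=f$ and
\[
\partial_f(ab)=a\,\partial_f(b)+\partial_f(a)\,(g\cdot b).
\]
Only the scalars are annihilated by all these operators. The next criterion follows an idea of Rosso \cite[Lemma 19]{R}.

\begin{lemma}\label{lem:growth}
Let $u_n\in\NA(V)$ and let $D_n$ be linear operators on $\NA(V)$, $n\geq1$, such that $D_n(1)=0$ and
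\begin{align}\label{eq:triangular}
D_n(u_{n_1}\cdots u_{n_k})&=\delta_{n,n_k}\,u_{n_1}\cdots u_{n_{k-1}},& n_1<\dots<n_k&\le n.
\end{align}
Assume that $u_n\in F^{Cn}$ for a finite-dimensional subspace $F\ni1$ of $\NA(V)\#\ku G$ and some $C\in\N$. Then $\GK\NA(V)\#\ku G=\infty$.
\end{lemma}

\begin{proof}
The products $u_{n_1}\cdots u_{n_k}$ with $n_1<\dots<n_k$ are linearly independent: given a relation, apply $D_n$ for the largest index $n$ occurring in it and use induction. Hence $\dim F^{CM^2}\ge2^M$ for all $M$.
\end{proof}

\begin{lemma}\label{lem:commute}
Assume that $\GK\NA(V)\#\ku G<\infty$ and let $g\in G$.
\begin{enumerate}
\item[(a)] The action of $\langle g\rangle$ on $V_g$ is locally finite (compare with \cite{WZZ}).
\item[(b)] If some $y\in V_g$ is not nilpotent in $\NA(V)$, then $g$ commutes with every element of $\supp V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there is $y\in V_g$ such that the $u_n=g^nyg^{-n}$, $n\in\Z$, are linearly independent. Choose $f_n$ with $f_n(u_m)=\delta_{nm}$. Then $D_n=\partial_{f_n}$ satisfies \eqref{eq:triangular}, and Lemma \ref{lem:growth} gives a contradiction.

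(b) Suppose that $0\ne u\in V_h$ and $hg\ne gh$. Let $K$ be the intersection of the kernels of the $\partial_\varphi$, $\varphi\in(V_g)^*$. It is a subalgebra that contains $u$ and is stable under $g$. It is also stable under $\ad_cy:b\mapsto yb-(g\cdot b)y$, since for $b\in K$ both terms have image $\varphi(y)\,g\cdot b$ under $\partial_\varphi$. Hence
\[
u_n:=(\ad_cy)^{2n}(u)\in K.
\]
Also $u_n\in F^{7n}$, where $F$ is spanned by $1,y,u,g^{\pm1}$.

Define the \emph{weight} of a monomial in homogeneous elements of $V$ as the number of its letters that belong to $V_g$. Each $\partial_\varphi$ deletes one such letter and acts by $g$ on the letters to its right, so it lowers the weight by one. Since $y^{2n}\ne0$, there is a product $D'_n$ of $2n$ operators $\partial_\varphi$ with $D'_n(y^{2n})=1$. It annihilates the monomials of weight less than $2n$, and $D'_n(ab)=aD'_n(b)$ for $a\in K$. Choose $f\in(V_h)^*$ with $f(u)=1$ and put $D_n=D'_n\partial_f$.

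The element $u_m$ is a combination of monomials with $2m$ letters in $V_g$ and one letter outside $V_g$. One of them is $y^{2m}u$, and all the others end with a letter in $V_g$. As $h\cdot V_g\ne V_g$, it follows that
\begin{itemize}
\item $\partial_f(u_m)$ is $y^{2m}$ plus monomials of weight less than $2m$;
\item $h\cdot u_m$ is a combination of monomials of weight at most $1$.
\end{itemize}
For $n_1<\dots<n_k\le n$ we have
\[
D_n(u_{n_1}\cdots u_{n_k})=\sum_{j=1}^k u_{n_1}\cdots u_{n_{j-1}}\,
D'_n\big(\partial_f(u_{n_j})\;h\cdot(u_{n_{j+1}}\cdots u_{n_k})\big).
\]
If $j<k$, the argument of $D'_n$ has weight at most $2n_j+k-j<2n_k\le 2n$, so the term vanishes. For $j=k$ we get $D'_n\partial_f(u_{n_k})=\delta_{n,n_k}$. Thus \eqref{eq:triangular} holds, and Lemma \ref{lem:growth} again gives a contradiction.
\end{proof}

\subsection{Data}

\begin{definition}\label{def:datum}
A \emph{datum} $\D$ consists of a finite set $\I=\Bl\sqcup\Pt$, an abelian group $\Gamma$ generated by elements $(g_i)_{i\in\I}$, and characters $(\chi_i)_{i\in\I}$ of $\Gamma$. Setting $q_{ij}=\chi_j(g_i)$, we require:
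\begin{enumerate}
\item[(i)] If $i\in\Bl$, then $q_{ii}=\pm1$, $q_{ij}q_{ji}=1$ for all $j\in\I$, and there is a homomorphism $\nu_i:\Gamma\to(\ku,+)$ with $\nu_i(g_j)=\delta_{ij}$ for all $j\in\I$.
\item[(ii)] If $k,l\in\Pt$, then $q_{kk}$ is not a root of unity and $q_{kl}q_{lk}=q_{kk}^{a_{kl}}$, where $(a_{kl})$ is a Cartan matrix of finite type.
\end{enumerate}
\end{definition}

Let $\Delta_+$ be the set of positive roots of $(a_{kl})$. Put $V(\D)=\oplus_{i\in\I}V_i\in\ydG$, where $V_i$ has degree $g_i$, basis $x_i,y_i$ if $i\in\Bl$, basis $y_i$ if $i\in\Pt$, and
\begin{align*}
g_j\cdot x_i&=q_{ji}x_i,& g_j\cdot y_i&=q_{ji}y_i+\delta_{ij}x_i.
\end{align*}
Here and below \emph{$x_i=0$ for $i\in\Pt$}. Clearly $V(\D)$ is aperiodic. For $u\in V_i$ and $v\in V_j$ we write $[u,v]=uv-q_{ij}vu$.

By \cite{Gr}, $\NA(V(\D))$ is the braided tensor product of the $\NA(V_i)$, $i\in\Bl$, and of $\NA(\oplus_{k\in\Pt}V_k)$. Thus it is defined by the relations in Theorems \ref{th:known-blocks} and \ref{th:known-points} together with $[V_i,V_j]=0$ for $i\in\Bl$, $j\ne i$. From the Hilbert series we get
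\begin{align}\label{eq:gk}
\GK\NA(V(\D))=2|\Bl|+|\Delta_+|.
\end{align}

\begin{prop}\label{prop:shape}
Let $V\in\ydg$ with $\GK\NA(V)\#\ku G<\infty$, and let $V^\natural$ be the span of the blocks and of the points whose label is not a root of unity. Then $V^\natural$ is a Yetter-Drinfeld submodule, $\supp V^\natural$ generates an abelian normal subgroup $\Gamma$ of $G$, and $V^\natural\simeq V(\D)$ in $\ydG$ for some datum $\D$. If $V$ is aperiodic, then $V=V^\natural$.
\end{prop}

\begin{proof}
The action of $G$ permutes the blocks and the points and preserves their labels. So $V^\natural$ is a submodule and $\Gamma$ is normal. By Lemma \ref{lem:commute}(a), each $g$ is locally finite on $V_g$.

Suppose that $g$ is not diagonalizable on $V_g$. By Theorem \ref{th:block}, its nontrivial Jordan blocks have size $2$ and eigenvalue $\pm1$. If $\dim V_g>2$, then $V_g$ contains the direct sum of such a block and of an eigenline. This contradicts Theorem \ref{th:known-blocks}(b), because $\nu(g)=1$. So $V_g$ is a block of dimension $2$.

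Suppose that $g$ is diagonalizable on $V_g$. Then every eigenline is a point. An eigenspace whose eigenvalue $q$ is not a root of unity has dimension $1$, since otherwise $q^2=q^a$ with $a\le0$ by Theorem \ref{th:known-points}(a).

Hence $V^\natural$ is the direct sum of these blocks and eigenlines, and it equals $V$ if $V$ is aperiodic. Each summand contains a non-nilpotent element, so $\Gamma$ is abelian by Lemma \ref{lem:commute}(b). Therefore $\Gamma$ preserves each summand. By Theorem \ref{th:known-blocks}(b), (c) and Theorem \ref{th:known-points}, any finite family of summands comes from a datum. By \eqref{eq:gk} such a family has at most $\GK\NA(V)$ members, so there are only finitely many summands.
\end{proof}

\section{Generation in degree one}\label{sec:generation}

Let $R=\oplus_{n\geq 0}R^n$ be a connected graded Hopf algebra in $\ydG$ with $R^1=V$. Recall that $R$ is a \emph{pre-Nichols algebra} of $V$ if it is generated by $V$, and a \emph{post-Nichols algebra} of $V$ if it is coradically graded. The proof below combines the arguments of \cite[Lemma 3.7]{AAH1} and \cite[Section 5]{AS2}.

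\begin{prop}\label{prop:generation}
Let $V=V(\D)$. A pre-Nichols or post-Nichols algebra of $V$ with finite $\GK$ is equal to $\NA(V)$.
\end{prop}

\begin{proof}
By \cite[Lemma 3.6]{AAH1}, the claim for post-Nichols algebras of $V$ follows from the claim for pre-Nichols algebras of $V^*$. Now $V^*$ comes from the datum $(g_i^{-1},\chi_i^{-1})$. So it suffices to consider a pre-Nichols algebra $R$ of $V$ with $\GK R<\infty$.

Every subobject $W$ of $R$ consisting of primitive elements has $\GK\NA(W)<\infty$. Indeed, filtering the subalgebra generated by $W$ by the length of words gives a pre-Nichols algebra of $W$.

Suppose that $R\to\NA(V)$ has nonzero kernel. The lowest component of the kernel has degree at least $2$ and consists of primitive elements. Choose in it a $\Gamma$-eigenvector $z$, homogeneous of degree $h\in\Gamma$. For $i\in\Bl$, the number of letters from $V_i$ in each monomial of $z$ is $\nu_i(h)$. Theorem \ref{th:known-blocks}(b), applied to $V_i\oplus\ku z$, forces $\nu_i(h)=0$.

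So $z$ lies in the subalgebra generated by the $y_k$, $k\in\Pt$. By Theorem \ref{th:known-points}(b), some Serre element $z'=(\ad_cy_k)^{1-a_{kl}}(y_l)$ is then nonzero in $R$. It is primitive, and $c^2$ acts on $y_k\ot z'$ by
\begin{align}\label{eq:serre}
q_{kk}^{2(1-a_{kl})}q_{kl}q_{lk}=q_{kk}^{2-a_{kl}}.
\end{align}
The exponent is positive, which contradicts Theorem \ref{th:known-points}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Filter $H^\natural$ by the number of skew-primitive factors. The associated graded Hopf algebra is $R'\#\ku G$, where $R'$ is a pre-Nichols algebra of $V^\natural$ with finite $\GK$. By Propositions \ref{prop:shape} and \ref{prop:generation}, $R'=\NA(V^\natural)$. Hence this filtration is the coradical one, and Theorem \ref{th:main} applies to $H^\natural$.
\end{proof}

\section{Liftings}\label{sec:liftings}

Fix a datum $\D$ and let $V=V(\D)$. Put $\I_0=\{i\in\I:\chi_i=\varepsilon\}$. If $i\in\I_0$, then $i\in\Bl$ and $q_{ij}=q_{ji}=1$ for all $j$. Note also that $\chi_i\chi_k\ne\varepsilon$ for $i\in\Bl$ and $k\in\Pt$, since equality would give $q_{kk}=q_{ki}^{-1}=q_{ik}=q_{ii}^{-1}=\pm1$.

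\subsection{Parameters and relations}

\begin{definition}\label{def:param}
A \emph{family of parameters} is a collection of scalars $p=(s_i,\lambda_i,b_{ij},\lambda_{ij})$, $i,j\in\I$, such that:
\begin{itemize}
\item $b_{ij}=\xi_j(g_i)$ for a homomorphism $\xi_j:\Gamma\to(\ku,+)$ with $\xi_j(g_j)=0$;
\item $\xi_j=0$ and $s_j=0$ unless $j\in\I_0$;
\item $\lambda_i=0$ unless $i\in\Bl$ and $\chi_i^2=\varepsilon$;
\item $\lambda_{ji}=-q_{ji}\lambda_{ij}$, and $\lambda_{ij}=0$ unless $i\ne j$, $q_{ij}q_{ji}=1$, $\chi_i\chi_j=\varepsilon$ and $g_ig_j\ne1$.
\end{itemize}
It is \emph{admissible} if for all distinct $i,j,k\in\I$
\begin{gather}
s_ib_{ij}=s_ib_{ji}=s_i\lambda_{ij}=0,\qquad \lambda_i\lambda_{ij}=0\ \text{ if }q_{ii}=-1,\tag{A1}\\
b_{ij}(2\lambda_i-b_{ji}^2)=0,\tag{A2}\\
b_{ij}b_{ki}=b_{ji}b_{kj},\tag{A3}\\
\lambda_{jk}(b_{ji}+b_{ki})+\lambda_{ki}(b_{kj}+b_{ij})+\lambda_{ij}(b_{ik}+b_{jk})=0.\tag{A4}
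\end{gather}
\end{definition}

Let $\T$ be the free product of $\ku\Gamma$ and the free algebra on the $x_i$, $i\in\Bl$, and the $y_i$, $i\in\I$. It is a Hopf algebra with $x_i,y_i\in\cP_{g_i,1}(\T)$. Put $w_i=y_ix_i+x_iy_i$.

It is convenient to let the relations depend on two families of parameters $p$ and $p'$, in the spirit of \cite{Bi,Ma,AAGMV,AV}. Let $\cA(p,p')$ be the quotient of $\T$ by the following relations. For all $i,j\in\I$:
\begin{align}\label{eq:r-action}
\begin{aligned}
g_jx_ig_j^{-1}&=q_{ji}x_i+\delta_{ij}(s_i-s'_ig_i),\\
g_jy_ig_j^{-1}&=q_{ji}y_i+\delta_{ij}x_i+b_{ji}-b'_{ji}g_i.
\end{aligned}
\end{align}
For $i\in\Bl$:
\begin{align}
\label{eq:r-jordan}
[y_i,x_i]+\tfrac12x_i^2-s_i(y_i+\tfrac12x_i)&=\lambda_i-\lambda'_ig_i^2,& q_{ii}&=1;\\
\label{eq:r-square}
x_i^2&=\lambda_i-\lambda'_ig_i^2,& q_{ii}&=-1;\\
\label{eq:r-cubic}
y_iw_i-w_iy_i-x_iw_i+2\lambda_iy_i+\lambda'_ix_ig_i^2&=0,& q_{ii}&=-1.
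\end{align}
For $i\ne j$ in $\I$:
\begin{align}
\label{eq:r-yy}
[y_i,y_j]-b_{ij}y_i+b_{ji}y_j&=\lambda_{ij}-\lambda'_{ij}g_ig_j,& q_{ij}q_{ji}&=1;\\
\label{eq:r-xy}
[x_i,y_j]-b_{ij}x_i&=-b_{ij}b_{ji}+b'_{ij}b'_{ji}g_ig_j,& i&\in\Bl;\\
\label{eq:r-xx}
[x_i,x_j]&=0,& i,j&\in\Bl;\\
\label{eq:r-serre}
(\ad_cy_i)^{1-a_{ij}}(y_j)&=0,& i,j\in\Pt,\ a_{ij}&<0.
\end{align}
We set
\[
\Ug(\D,p)=\cA(p,p).
\]
Note that $\cA(0,0)=\NA(V)\#\ku\Gamma$.

For each relation $r$ in this list, let $r(p,p')\in\T$ be the difference of its two sides. Let $g_r$ and $\chi_r$ be the products of the $g_i$, respectively the $\chi_i$, over the letters $x_i,y_i$ of a leading monomial.

\begin{lemma}\label{lem:coproduct}
Modulo the relations that precede $r$, taken for $(p,p')$ in the first tensor factor and for $(p',p'')$ in the second,
\begin{align}\label{eq:master}
\Delta\big(r(p,p'')\big)\equiv r(p,p')\ot1+g_r\ot r(p',p'').
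\end{align}
Hence $\Delta$ induces algebra maps $\cA(p,p'')\to\cA(p,p')\ot\cA(p',p'')$, and $\Ss$ induces anti-algebra maps $\cA(p',p)\to\cA(p,p')$. In particular $\Ug(\D,p)$ is a quotient Hopf algebra of $\T$.
\end{lemma}

\begin{proof}
For a scalar $\mu$ depending on the parameters,
\[
\Delta(\mu-\mu''g_r)=(\mu-\mu'g_r)\ot1+g_r\ot(\mu'-\mu''g_r).
\]
This settles \eqref{eq:r-action} and the right sides of the other relations. For the leading part $a$ of each remaining relation we compute $\Delta'(a)=\Delta(a)-a\ot1-g_r\ot a$ using \eqref{eq:r-action}. It is zero for \eqref{eq:r-square} and \eqref{eq:r-serre}. For \eqref{eq:r-jordan}, dropping the index,
\[
\Delta'\big([y,x]+\tfrac12x^2\big)=(sg-s'g^2)\ot(y+\tfrac12x).
\]
For \eqref{eq:r-cubic} we have $\Delta'(w)=xg\ot x$ and $gw=(w-2x^2)g$. As in \cite[\S3.3]{AAH1}, this gives
\begin{align*}
\Delta'(yw-wy-xw)&=xg^2\ot x^2-2x^2g\ot y\\
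&\equiv xg^2\ot(\lambda'-\lambda''g^2)-2(\lambda g-\lambda'g^3)\ot y.
\end{align*}
Finally let $u\in\{x_i,y_i\}$ and $v\in\{x_j,y_j\}$. Put $\alpha=b_{ji}$ if $u=y_i$, $\beta=b_{ij}$ if $v=y_j$, and let them be $0$ otherwise. The left sides of \eqref{eq:r-yy}--\eqref{eq:r-xx} are $[u,v]-\beta u+\alpha v$, and
\[
\Delta'[u,v]=(\beta g_i-\beta'g_ig_j)\ot u-(\alpha g_j-\alpha'g_ig_j)\ot v.
\]
In each case, adding the coproduct of the lower terms gives \eqref{eq:master}.

Let $\pi:\T\to\cA(p,p')$ be the projection. Assume inductively that $\pi\Ss$ annihilates the relations for $(p',p)$ that precede $r$. Apply $a\ot b\mapsto\pi(a\,\Ss b)$ to \eqref{eq:master} with $p''=p$. Since the counit vanishes on $r(p,p)$, we get $\pi\Ss(r(p',p))=0$.
\end{proof}

\subsection{The algebras $\E(p)$}
Let $\E(p)$ be the algebra generated by the $x_i,y_i$ with relations \eqref{eq:r-jordan}--\eqref{eq:r-serre} for $p'=0$. These relations do not involve $\Gamma$. They can also be obtained from those of $\Ug(\D,p)$ by setting every $g_i$ equal to $0$. The next lemma justifies this substitution.

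\begin{lemma}\label{lem:zero}
Let $L$ be a Hopf algebra and let $h_1,\dots,h_n$ be commuting group-likes, no nonempty product of which (repetitions allowed) equals $1$. Let $L^+$ be a subalgebra generated by the $h_i$ and by some elements of the spaces $\cP_{h_i,1}(L)$, such that $h_iL^+=L^+h_i$ for all $i$. Then $J=\sum_ih_iL^+$ is a proper ideal of $L^+$.
\end{lemma}

\begin{proof}
Let $M$ be the monoid generated by the $h_i$. Counting skew-primitive factors gives a coalgebra filtration of $L^+$ that starts with $\ku M$. Hence the subcoalgebra $h_iL^+$ has coradical $\ku h_iM$, and so $1\notin h_iL^+$. A simple subcoalgebra of a sum of subcoalgebras lies in one of the summands. Thus $1\notin J$.
\end{proof}

We next consider changes of generators. Take scalars $c_i\in\ku^\times$ and $d_i,e_i\in\ku$, with $d_i=0$ for $i\in\Pt$ and $e_i=0$ for $i\notin\I_0$. In $\E(p)$ put
\begin{align}\label{eq:change}
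\wt x_i&=c_ix_i+d_is_i,& \wt y_i&=c_iy_i+d_ix_i+e_i.
\end{align}
Define a family of parameters $\wt p$ by
\begin{align}\label{eq:ptilde}
\begin{aligned}
\wt s_i&=c_is_i,\qquad\qquad \wt b_{ij}=c_jb_{ij},\\
\wt\lambda_i&=c_i^2\lambda_i+\tfrac12s_i^2d_i(d_i-c_i)-c_is_ie_i,\\
\wt\lambda_{ij}&=c_ic_j\lambda_{ij}+b_{ij}b_{ji}(c_id_j-c_jd_i)+c_ib_{ji}e_j-c_jb_{ij}e_i.
\end{aligned}
\end{align}

\begin{lemma}\label{lem:change}
The elements \eqref{eq:change} satisfy the relations of $\E(\wt p)$, except that \eqref{eq:r-xy} is replaced by
\[
[\wt x_i,\wt y_j]-\wt b_{ij}\wt x_i=-\wt b_{ij}\wt b_{ji}-c_jd_is_ib_{ij}.
\]
Each of these identities follows from the relations of $\E(p)$ that involve the same indices.
\end{lemma}

\begin{proof}
Constants occur in \eqref{eq:change} only for $i\in\I_0$, so they do not contribute to the brackets. For one block with $q_{ii}=1$,
\[
[\wt y,\wt x]+\tfrac12\wt x^2-\wt s(\wt y+\tfrac12\wt x)=c^2\lambda+\tfrac12s^2d(d-c)-cse.
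\]
If $q_{ii}=-1$, then $\wt x^2=c^2\lambda$, $xw=wx$ and $\wt w=c^2w+2cd\lambda$. Hence the left side of \eqref{eq:r-cubic} is multiplied by $c^3$. For $i\ne j$ with $q_{ij}q_{ji}=1$,
\[
[\wt y_i,\wt y_j]=c_ic_j[y_i,y_j]+c_jd_ib_{ij}(x_i-b_{ji})-c_id_jb_{ji}(x_j-b_{ij}).
\]
After adding $\wt b_{ji}\wt y_j-\wt b_{ij}\wt y_i$, the terms in $x_i$ and $x_j$ cancel and $\wt\lambda_{ij}$ remains. The other identities follow from $[\wt x_i,\wt y_j]=c_ic_j[x_i,y_j]$, $[\wt x_i,\wt x_j]=0$ and the homogeneity of \eqref{eq:r-serre}.
\end{proof}

For $m\in\I$, let $\gamma_m$ be the substitution \eqref{eq:change} with $c_i=q_{mi}$, $d_i=\delta_{mi}$ and $e_i=b_{mi}$. This is the action of $g_m$ prescribed by \eqref{eq:r-action} for $p'=0$. For $\gamma_m$ we have $\wt s_i=s_i$, $\wt b_{ij}=b_{ij}$ and
\begin{align}\label{eq:gamma}
\wt\lambda_i&=\lambda_i-s_ib_{mi},&
\wt\lambda_{ij}&=\begin{cases}\lambda_{ij}+b_{ji}b_{mj}-b_{ij}b_{mi},&m\ne i,j,\\ \lambda_{ij},&m\in\{i,j\}.\end{cases}
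\end{align}

\begin{prop}\label{prop:nonzero}
If $p$ is admissible, then $\E(p)\ne0$ and $\cA(p,0)\simeq\E(p)\rtimes\Gamma$.
\end{prop}

\begin{proof}
The $\gamma_m$ define an action of $\Gamma$ on the span of $1,x_i,y_i$ in the free algebra. This is clear for $i\in\Pt$. For $i\in\Bl$, we have $\Gamma=\langle g_i\rangle\times\Gamma_i$ with $\Gamma_i=\langle g_j:j\ne i\rangle$ and $\langle g_i\rangle\simeq\Z$. An element $h\in\Gamma_i$ acts by $x_i\mapsto\chi_i(h)x_i$, $y_i\mapsto\chi_i(h)y_i+\xi_i(h)$, and this commutes with $\gamma_i$. By Lemma \ref{lem:change}, \eqref{eq:gamma}, (A1) and (A3), the action descends to $\E(p)$. Hence $\cA(p,0)\simeq\E(p)\rtimes\Gamma$.

Let $X=\{i\in\I_0:s_i=0\}$ and $N=\I\setminus X$. By (A1), $b_{ij}=0$ whenever $j\in N$, and $\lambda_{ij}=0$ whenever $i\in X$, $j\in N$. For $S\subset\I$, let $\E_S$ be the algebra defined by the generators and relations of $\E(p)$ with all indices in $S$. We prove that $\E(p)\neq0$ in three steps.

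\smallbreak
\emph{Step 1: $\E_\Pt\ne0$ and $\E_{\{i\}}\ne0$ for $i\in\Bl$.}
Consider the datum with points only, matrix $(q_{kl})_{k,l\in\Pt}$ and group $\Z^\Pt$, together with the linking parameters $\lambda_{kl}$. By \cite[Section 4]{AS2}, the corresponding relations \eqref{eq:r-action}, \eqref{eq:r-yy}, \eqref{eq:r-serre} with $p'=p$ define a Hopf algebra whose group of group-likes is $\Z^\Pt$. (There the generators are rescaled so that the linking parameters are $0$ or $1$.) Lemma \ref{lem:zero} then yields a nonzero quotient of $\E_\Pt$.

The algebra $\E_{\{i\}}$ has a character. If $q_{ii}=1$, solve $\frac12x^2-s_i(y+\frac12x)=\lambda_i$ in $\ku$. If $q_{ii}=-1$, take $x=\sqrt{\lambda_i}$ and $y=0$.

\smallbreak
\emph{Step 2: $\E_N\ne0$.}
Let $\Omega$ be generated by $t_i$, $i\in\Bl\cap N$, with relations $t_it_j-q_{ij}t_jt_i=\lambda_{ij}$ for $i\ne j$. The overlaps $t_it_jt_k$ are resolvable because $\lambda_{jk}\ne0$ implies $q_{ij}q_{ik}=1$. So $\Omega\neq0$ by the diamond lemma.

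The algebras $\Omega$, $\E_{\{i\}}$ and $\E_\Pt$ are graded by characters of $\Gamma$, with $x_i,y_i,t_i$ of degree $\chi_i$. The rule $(\chi_i,\chi_j)\mapsto q_{ij}$ defines a bicharacter on $\langle\chi_i:i\in\Bl\rangle\times\langle\chi_j:j\in\I\rangle$, since $q_{ij}=\chi_j(g_i)=\chi_i(g_j)^{-1}$ for $i\in\Bl$. We use it to form the twisted tensor product
\[
\Omega\ot\Big(\bigotimes_{i\in\Bl\cap N}\E_{\{i\}}\Big)\ot\E_\Pt\ne0.
\]
In it, replace $y_i$ by $y_i+t_i$ for those $i\in\Bl\cap N$ for which some $\lambda_{ij}$ is nonzero. Then \eqref{eq:r-yy}--\eqref{eq:r-serre} hold for indices in $N$.

It remains to check the one-block relations for such an $i$. If $q_{ii}=1$, then $s_i=0$ by (A1) and $t_i$ commutes with $x_i$, so \eqref{eq:r-jordan} is preserved. If $q_{ii}=-1$, then $\lambda_i=0$ by (A1) and $t_i$ anticommutes with $x_i$ and $y_i$. So $w_i$ is unchanged and commutes with $t_i$, and \eqref{eq:r-cubic} is preserved.

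\smallbreak
\emph{Step 3: $\E(p)\ne0$.}
Let $C=\E_N[x_i:i\in X]$ be the polynomial ring in central variables. For $j\in X$ define a derivation $Y_j$ of $C$ by
\begin{align*}
Y_j(x_j)&=\lambda_j-\tfrac12x_j^2,\\
Y_j(x_i)&=-b_{ij}(x_i-b_{ji}),&& i\in\Bl\setminus\{j\},\\
Y_j(y_i)&=-b_{ij}y_i,&& i\in N.
\end{align*}
On $\E_N$ this is the derivation attached to the grading in which $x_i,y_i$ have degree $-b_{ij}$. The relations of $\E_N$ are homogeneous for this grading. Indeed, for $i,k\in N$, conditions (A1), (A2) and (A4) give $s_ib_{ij}=\lambda_ib_{ij}=\lambda_{ik}(b_{ij}+b_{kj})=0$.

Let $\mathfrak p$ have basis $y_j$, $j\in X$, and $\zeta$, with $\zeta$ central and
\[
[y_i,y_j]=b_{ij}y_i-b_{ji}y_j+\lambda_{ij}\zeta.
\]
In the cyclic sum of $[[y_i,y_j],y_k]$, the coefficient of $y_k$ is $b_{ji}b_{kj}-b_{ij}b_{ki}$, and that of $\zeta$ is minus the left side of (A4). So $\mathfrak p$ is a Lie algebra.

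We claim that $y_j\mapsto Y_j$, $\zeta\mapsto0$ is an action of $\mathfrak p$. Put $Z=[Y_i,Y_j]-b_{ij}Y_i+b_{ji}Y_j$ for $i\neq j$ in $X$. Then
\[
Z(x_i)=b_{ij}(b_{ji}^2-2\lambda_i)=0
\]
by (A2), and likewise $Z(x_j)=0$. For $k\ne i,j$, let $\mu=b_{ij}b_{ki}=b_{ji}b_{kj}$. If $k\in N$, then $Z$ multiplies $x_k$ and $y_k$ by $b_{ij}b_{ki}-b_{ji}b_{kj}=0$. If $k\in X$, then
\[
Z(x_k)=b_{ki}b_{kj}(b_{jk}-b_{ik})-\mu(b_{ik}-b_{jk}).
\]
By (A3), $b_{ki}b_{jk}=b_{ik}b_{ji}$ and $b_{kj}b_{ik}=b_{jk}b_{ij}$. Hence $b_{ki}b_{kj}b_{jk}=\mu b_{ik}$ and $b_{ki}b_{kj}b_{ik}=\mu b_{jk}$, so $Z(x_k)=0$. This proves the claim.

The algebra $(C\#U(\mathfrak p))/(\zeta-1)$ is nonzero by the PBW theorem, and it satisfies all the relations of $\E(p)$.
\end{proof}

\subsection{Liftings over the group of the datum}

\begin{prop}\label{prop:lifting}
If $p$ is admissible, then $\Ug(\D,p)$ is a pointed Hopf algebra with $\gr\Ug(\D,p)\simeq\NA(V)\#\ku\Gamma$.

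Conversely, let $H$ be a pointed Hopf algebra with $\Gamma\subset G(H)$ whose infinitesimal braiding is $V(\D)$ as an object of $\ydG$. Then $\Gamma$ and the spaces $\cP_{g_i,1}(H)$ generate a Hopf subalgebra isomorphic to $\Ug(\D,p)$ for an admissible $p$.
\end{prop}

\begin{proof}
Let $p$ be admissible. By Proposition \ref{prop:nonzero} and Lemma \ref{lem:coproduct}, $\cA(p,0)$ and $\cA(0,p)$ are nonzero, and there is an algebra map
\[
\Ug(\D,p)\to\cA(p,0)\ot\cA(0,0)\ot\cA(0,p).
\]
It sends $h\in\Gamma$ to $h\ot h\ot h$. For $u\in\{x_i,y_i\}$ it sends $uh$ to
\[
uh\ot h\ot h+g_ih\ot uh\ot h+g_ih\ot g_ih\ot uh.
\]
Looking at the middle factor, first in degree one and then in degree zero, we see that the elements $h$, $y_ih$ ($i\in\I$), $x_ih$ ($i\in\Bl$) are linearly independent in $\Ug(\D,p)$.

Filter $\Ug(\D,p)$ by the number of letters $x_i,y_i$. The relations show that $\NA(V)\#\ku\Gamma$ maps onto the associated graded Hopf algebra. This map is injective in degrees $0$ and $1$, hence bijective by \cite[Theorem 5.3.1]{Mo}. So the filtration is the coradical one, and the first claim follows.

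\smallbreak
Now let $H$ be as in the second claim. Let $H^{[\chi]}$ be the generalized $\chi$-eigenspace of $\Gamma$ in $H$; thus $H^{[\chi]}H^{[\psi]}\subset H^{[\chi\psi]}$.

\emph{Step 1: the generators.} If $i\notin\I_0$, then $V_i$ lifts uniquely to a $\Gamma$-submodule of $\cP_{g_i,1}(H)\cap H^{[\chi_i]}$. If $i\in\I_0$, choose any lift $y_i\in\cP_{g_i,1}(H)$ and put $x_i=g_i\cdot y_i-y_i$. For $h\in\Gamma_i$ we have $h\cdot y_i=y_i+\xi_i(h)(1-g_i)$ with $\xi_i$ additive, and we extend $\xi_i$ to $\Gamma$ by $\xi_i(g_i)=0$. As $\Gamma$ is abelian, $\Gamma_i$ fixes $x_i$. Also $g_i\cdot x_i=x_i+s_i(1-g_i)$ for some $s_i$. Thus \eqref{eq:r-action} holds with $p'=p$, and $x_i,y_i\in H^{[\chi_i]}$ for all $i$.

\smallbreak
\emph{Step 2: the relations.} Consider in turn the relations $r$ in \eqref{eq:r-jordan}--\eqref{eq:r-yy} and \eqref{eq:r-serre}. By Lemma \ref{lem:coproduct}, the left side of $r$ belongs to $\cP_{g_r,1}(H)\cap H^{[\chi_r]}$. We claim that its image in $V$ is zero.

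If $r$ involves an index $i\in\Bl$, then $g_r$ is $g_i^2$, $g_i^3$ or $g_ig_j$ with $j\neq i$. Applying $\nu_i$ and using $g_j\ne1$, we see that $g_r\notin\supp V$. Otherwise $r$ is a Serre relation for some $k,l\in\Pt$, and a nonzero image would give $(g_r,\chi_r)=(g_m,\chi_m)$ with $m\in\Pt$. Then $a_{km}=2-a_{kl}$ by \eqref{eq:serre}. This forces $m=k$ and $a_{kl}=0$, whence $g_l=1$, which is absurd.

So the left side of $r$ is a multiple of $1-g_r$, and it is zero unless $\chi_r=\varepsilon$. This defines $\lambda_i$ and $\lambda_{ij}$. It also gives \eqref{eq:r-cubic}, because $\chi_i^3(g_i)=-1$. For \eqref{eq:r-serre}, suppose that $\chi_k^{1-a_{kl}}\chi_l=\varepsilon$ with $a_{kl}<0$. Evaluating at $g_k$ and $g_l$ gives $q_{lk}=q_{kk}$ and $q_{ll}=q_{kk}^{a_{kl}-1}$. Then $q_{kk}^{a_{kl}}=q_{ll}^{a_{lk}}$ implies $a_{kl}=(a_{kl}-1)a_{lk}>0$, a contradiction. So \eqref{eq:r-serre} holds.

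Let $i\in\Bl$, $j\neq i$. Let $R_{ij}$ and $M_{ij}$ be the differences of the two sides of \eqref{eq:r-yy} and \eqref{eq:r-xy}, with $p'=p$. From \eqref{eq:r-action} we obtain
\begin{align*}
g_i\cdot R_{ij}&=q_{ii}q_{ij}R_{ij}+q_{ij}M_{ij},& g_j\cdot M_{ij}&=q_{ji}q_{jj}M_{ij}+q_{ji}[x_i,x_j].
\end{align*}
Since $R_{ij}=0$, both \eqref{eq:r-xy} and \eqref{eq:r-xx} follow.

\smallbreak
\emph{Step 3: admissibility.} Apply Lemma \ref{lem:zero} to the subalgebra generated by the $g_i,x_i,y_i$, $i\in\Bl$; the hypothesis on products holds because of the $\nu_i$. We get a nonzero quotient $Q$ of $\E_\Bl$, on which conjugation by $g_m$ induces $\gamma_m$, for every $m\in\I$. Comparing the relations of $Q$ with Lemma \ref{lem:change} and \eqref{eq:gamma} gives $s_ib_{ij}=0$, $s_ib_{mi}=0$ and $b_{ij}b_{mi}=b_{ji}b_{mj}$ for distinct $i,j\in\Bl$ and $m\neq i,j$ (any $m\ne i$ in the second equality). These equalities are trivial when $i$ or $j$ is in $\Pt$. So we have (A3) and the first two conditions in (A1).

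The rest of (A1), and (A2), are also trivial unless $i,j\in\Bl$. We check them in $Q$.
\begin{itemize}
\item Let $s_i\ne0$ and $\lambda_{ij}\ne0$. Then $j\in\I_0$, $y_j$ commutes with $x_i$, and $[y_i,y_j]=\lambda_{ij}$. The commutator of \eqref{eq:r-jordan} with $y_j$ gives $s_i\lambda_{ij}=0$, a contradiction.
\item Let $q_{ii}=-1$ and $\lambda_{ij}\ne0$. Then $q_{ij}=-1$, $y_iy_j+y_jy_i=\lambda_{ij}$, and $y_j$ anticommutes with $x_i$ and commutes with $w_i$. The anticommutator of \eqref{eq:r-cubic} with $y_j$ gives $2\lambda_i\lambda_{ij}=0$.
\item Let $b_{ij}\ne0$, so that $j\in\I_0$ and $s_i=0$. Then
\[
[y_j,x_i]=-b_{ij}(x_i-b_{ji}),\qquad [y_j,y_i]=b_{ji}y_j-b_{ij}y_i+\lambda_{ji}.
\]
The commutator of $y_j$ with \eqref{eq:r-jordan}, or with \eqref{eq:r-square}, gives $b_{ij}(b_{ji}^2-2\lambda_i)=0$; in the second case $b_{ji}=0$.
\end{itemize}

If $i,j,k\in\I_0$, then (A4) follows from (A3) and the Jacobi identity for $y_i,y_j,y_k$ in $Q$. Otherwise (A4) is trivial unless exactly one index, say $i$, is in $\I_0$. It then reads $\lambda_{jk}\beta=0$, where $\beta=b_{ji}+b_{ki}$. In $H$ we have $[y_i,y_j]=-b_{ji}y_j$, $[y_i,y_k]=-b_{ki}y_k$ and $y_ig_jg_k-g_jg_ky_i=-\beta(1-g_i)g_jg_k$. If $\lambda_{jk}\neq0$, the commutator of $y_i$ with $[y_j,y_k]=\lambda_{jk}(1-g_jg_k)$ gives
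\[
\lambda_{jk}\,\beta\,(1-g_ig_jg_k)=0.
\]
As $\nu_i(g_ig_jg_k)=1$, we conclude that $\beta=0$.

Thus $p$ is admissible, and we have a Hopf algebra map $\Ug(\D,p)\to H$ with the required image. It is injective on the first term of the coradical filtration, hence injective.
\end{proof}

An \emph{isomorphism of data} is an isomorphism of the groups, together with a bijection of the index sets, that matches the $g_i$ and the $\chi_i$.

\begin{prop}\label{prop:iso}
Let $p,p'$ be admissible for $\D,\D'$. The Hopf algebra isomorphisms $\Ug(\D',p')\to\Ug(\D,p)$ are as follows. Identify $\D'$ with $\D$ by an isomorphism of data, choose $(c_i,d_i,e_i)$ as in \eqref{eq:change} such that $p'=\wt p$, and send
\begin{align}\label{eq:iso}
x_i&\mapsto c_ix_i+d_is_i(1-g_i),& y_i&\mapsto c_iy_i+d_ix_i+e_i(1-g_i).
\end{align}
\end{prop}

\begin{proof}
An isomorphism identifies the groups and the infinitesimal braidings. The pairs $(g_i,\chi_i)$ are distinct, so it induces an isomorphism of data. It maps $y_i$ to an element of $\cP_{g_i,1}$, in the generalized $\chi_i$-eigenspace, that lifts a generator of $V_i$. Since $x_i=g_i\cdot y_i-q_{ii}y_i$, it has the form \eqref{eq:iso}.

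Conversely, the elements in \eqref{eq:iso} are a possible choice in Step 1 of the preceding proof. So they give a presentation of $\Ug(\D,p)$ with some admissible family, and it remains to see that this family is $\wt p$. For $s_i$ and $b_{ij}$ this is read off from the action of $\Gamma$, and for $\lambda_{kl}$ with $k,l\in\Pt$ it is clear. For the remaining parameters, pass to $Q$, where $1-g_i$ becomes $1$, and apply Lemma \ref{lem:change}.
\end{proof}

\subsection{Liftings over arbitrary groups}

\begin{definition}\label{def:ext}
Let $p$ be admissible and let $G$ be a group containing $\Gamma$ as a normal subgroup. An \emph{extension to $G$} is an action $\rho$ of $G$ on $\Ug(\D,p)$ by Hopf algebra automorphisms such that
\begin{align*}
\rho(h)(\gamma)&=h\gamma h^{-1},& \rho(\gamma)(a)&=\gamma a\gamma^{-1},& h\in G,\ \gamma\in\Gamma,\ a&\in\Ug(\D,p).
\end{align*}
We let $\Ug(\D,p,\rho)$ be the quotient of $\Ug(\D,p)\rtimes G$ that identifies the two copies of $\Gamma$.
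\end{definition}

By Proposition \ref{prop:iso}, each $\rho(h)$ is given by a permutation of $\I$ and by scalars $(c_i,d_i,e_i)$ subject to \eqref{eq:ptilde}. Passing to $\gr\Ug(\D,p)$, the action $\rho$ makes $V$ an object of $\ydg$.

\begin{prop}\label{prop:general}
$\Ug(\D,p,\rho)$ is a pointed Hopf algebra with associated graded Hopf algebra $\NA(V)\#\ku G$. Its $\GK$ is $\GK\ku G+2|\Bl|+|\Delta_+|$.

Conversely, if $\gr H\simeq\NA(V)\#\ku G$, where $V\in\ydg$ restricts to $V(\D)$ over $\Gamma\subset G$, then $H\simeq\Ug(\D,p,\rho)$ for some $p$ and $\rho$.

Moreover $\Ug(\D,p,\rho)\simeq\Ug(\D',p',\rho')$ if and only if there are isomorphisms $\Ug(\D,p)\to\Ug(\D',p')$ and $G\to G'$ that agree on $\Gamma$ and intertwine $\rho$ with $\rho'$.
\end{prop}

\begin{proof}
Write $\Ug=\Ug(\D,p)$. The elements $\gamma^{-1}\#\gamma$, $\gamma\in\Gamma$, form a group of group-likes of $\Ug\rtimes G$ that centralizes $\Ug$ and is normalized by $G$. Hence $\Ug(\D,p,\rho)$ is a quotient Hopf algebra, equal to $\oplus_h\Ug h$ with $h$ running over representatives of $G/\Gamma$. The filtration induced by the coradical filtration of $\Ug$ has associated graded Hopf algebra $\NA(V)\#\ku G$, so it is the coradical filtration. Since $\NA(V)$ is finitely generated, \cite[Theorem 5.4]{Z} shows that the $\GK$ is $\GK\NA(V)+\GK\ku G$, and \eqref{eq:gk} applies.

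Given $H$, Proposition \ref{prop:lifting} provides a Hopf subalgebra $\Ug\simeq\Ug(\D,p)$. It is generated by the $g^{\pm1}$ and the $\cP_{g,1}(H)$ with $g\in\supp V$, so it is stable under conjugation by $G$. Let $\rho$ be this action. The resulting map $\Ug(\D,p,\rho)\to H$ is an isomorphism on the associated graded Hopf algebras, hence an isomorphism. The last claim holds because $\Ug$, $G$ and $\rho$ have been described intrinsically.
\end{proof}

\begin{prop}\label{prop:cocycle}
$H=\Ug(\D,p,\rho)$ is a cocycle deformation of $\gr H$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:coproduct} and Proposition \ref{prop:nonzero}, the algebras $\cA(-,-)$ with arguments in $\{p,0\}$ form a connected cogroupoid. So $\cA(p,0)=\E(p)\rtimes\Gamma$ is a $(\Ug(\D,p),\NA(V)\#\ku\Gamma)$-biGalois object \cite[Proposition 2.8]{Bi}.

In the formulas \eqref{eq:iso} for $\rho(h)$, replace every $1-g_i$ by $1$. By Lemma \ref{lem:change} and (A1), this defines an endomorphism of $\E(p)$. Since $G$ permutes the elements $1-g_i$, $i\in\Bl$, we obtain an action of $G$ on $\E(p)$, which extends that of $\Gamma$. The formulas $h\mapsto h\ot h$ and $u\mapsto u\ot1+g_i\ot u$, for $u\in\{x_i,y_i\}$, are compatible with this action. They make $C=\E(p)\rtimes G$ an $(H,\gr H)$-bicomodule algebra.

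Decompose $C$, $H$ and $\gr H$ along the cosets of $\Gamma$. Each Galois map of $C$ then becomes a direct sum of translates of the corresponding Galois map of $\cA(p,0)$, so it is bijective. Galois objects over pointed Hopf algebras are cleft \cite{Gu}, and the claim follows from \cite[Theorem 3.9]{S}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:one}
Let $\I=\Bl=\{1\}$. Then $\Gamma=\langle g\rangle$ is central in $G$, and every $p=(s,\lambda)$ is admissible. Let $\rho(h)$ be given by $(c,d,e)=(\chi(h),\eta(h),\xi(h))$.

If $q_{11}=-1$, we recover the liftings of the super Jordan plane in \cite{AAH1}. If $q_{11}=1$ and $s\ne0$, then \eqref{eq:ptilde} forces $\chi=\varepsilon$ and $\xi=\frac s2\eta(\eta-1)$; this is the Jordanian family of \cite{AAH3}. If $q_{11}=1$ and $s=0$, then $\xi$ can be any function with
\begin{align*}
\xi(hk)&=\chi(k)\xi(h)+\xi(k),& \xi(g)&=0.
\end{align*}
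In \cite{AAH3} it is asserted that $\cP_{g,1}(H)\to V$ splits over $G$ whenever $\chi\ne\varepsilon$. This can fail for nilpotent-by-finite groups.

Indeed, let $G=\langle g\rangle\times\langle\sigma,\tau\mid\sigma^2=1,\ \sigma\tau\sigma=\tau^{-1}\rangle$, $p=0$, and
\begin{align*}
\sigma\cdot x&=-x,&\sigma\cdot y&=-y,&\tau\cdot x&=x,&\tau\cdot y&=y+1-g.
\end{align*}
Then $\Ug(\D,0,\rho)$ is a lifting of the Jordan plane with $\GK=4$ and $\chi\ne\varepsilon$. The element $\tau$ acts trivially on $V$ but not on $\cP_{g,1}$, so the projection does not split. Hence this Hopf algebra is not in the list of \cite[Proposition 1]{AAH3}.
\end{example}

\begin{example}\label{ex:three}
Let $\I=\Bl=\{1,2,3\}$, $\Gamma=\Z^3$ and $\chi_i=\varepsilon$ for all $i$. The family
\begin{align*}
s_i&=\lambda_{ij}=0,&\lambda_i&=\tfrac12,& b_{21}=b_{32}=b_{13}&=1,& b_{12}=b_{23}=b_{31}&=-1
\end{align*}
is admissible. In the Hopf algebra $\Ug(\D,p)$, which has $\GK=9$, we have $[y_i,y_{i+1}]=-y_i-y_{i+1}$ with indices modulo $3$. Thus the skew-primitive elements $y_1,y_2,y_3$ span a perfect Lie algebra of dimension $3$, that is, a copy of $\mathfrak{sl}_2$.
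\end{example}

\end{document}
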